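\documentclass[a4paper,11pt]{amsart}
\usepackage{hyperref,amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Cal}{\mathcal{C}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the inverse twistor construction for\\ co-CR quaternionic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\section*{Abstract}
\begin{quote}
{\footnotesize
We give an elementary proof of Pantilie's theorem that a complex manifold with a
conjugation and a suitable locally complete family of Riemann spheres is, locally,
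the twistor space of a co-CR quaternionic manifold. Once Kodaira's theorem has
supplied the parameter space, the quaternionic bundle and its connection are
obtained by solving two systems of linear equations of constant rank.}
\end{quote}

\section*{Introduction}

An inverse twistor construction recovers a differential geometric structure from a
family of Riemann spheres in a complex manifold. Normal bundle $2\ol(1)$ leads to
anti-self-dual manifolds, and normal bundle $\ol(2)$ to three-dimensional
Einstein--Weyl spaces (see \cite{Hit}). The \emph{co-CR quaternionic manifolds} of
Marchiafava and Pantilie \cite{MP} include both of these, as well as the
quaternionic manifolds. Their inverse twistor construction is the main result of
\cite{Pan} (Theorem 3.1 there).

The proof in \cite{Pan} starts from Kodaira's theorem \cite{Kod} and the local
triviality of families of spheres \cite{KS}. It gets the linear structure at each
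point from the results of Quillen \cite{Qui} and of \cite{MOP} relating quaternionic
linear algebra to sheaves on the sphere. It then applies two theorems of Kodaira and
Spencer \cite[Theorems 9, 10]{KS3}, which rest on elliptic operators depending on
parameters: one to show that a direct image is a vector bundle, the other to split
an exact sequence smoothly in the parameters. The later treatment in \cite{Pan2}
allows more general families, and a weaker notion of connection, and also works with
direct images and a cohomological obstruction.

In this note we prove the theorem in full (Theorem \ref{thm:main}), keeping only
Kodaira's theorem from this list. We apply it to the graph of a parametrised sphere,
so that the family comes already trivialised, compatibly with the conjugation. The
quaternionic structure is then a formula: on the normal fields $w$ vanishing at
$\infty$, it is $w\mapsto\overline{\lambda w}$, where $\lambda$ is the coordinate
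of the sphere. The connection is a solution of a linear system in
$\Hom(T^{\C}M,\mathfrak{sl}(2,\C))$, where $M$ is the real parameter space, and the
cohomological hypothesis of the theorem says exactly that this system has constant
rank. Both objects are therefore smooth for the same elementary reason
(Lemma \ref{lem:linear}).

The pointwise ingredients are known. The multiplication map
$H^0(N(-1))\otimes H^0(\ol(1))\to H^0(N)$ is classical for $N=2k\ol(1)$ \cite{HKLR};
for more general $N$ it appears in \cite[\S1]{Pan3}, following \cite{Qui}, and in
the Kronecker structures of \cite{BP}. Splittings of the normal sequence were turned
into connections, on the space of parametrised spheres, by Chi and Schwachh\"ofer
\cite[\S2]{CS}, when the normal bundle has constant type, and this idea is also the
basis of \cite{Pan}. Our contribution is the reduction of the dependence on
parameters to finite-dimensional linear algebra.

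The last section, which is not needed for the main theorem, obtains the companion
result \cite[Theorem 2.1]{Pan} on CR quaternionic manifolds in the same way.

\section{Co-CR quaternionic structures}\label{sec:defs}

The following definitions are those of \cite{MP} and \cite{Pan}. Let $E$ be a
quaternionic vector bundle over a manifold $M$, that is, a real vector bundle with
fibre $\Hq^k$ and structural group ${\rm Sp}(1)\cdot{\rm GL}(k,\Hq)$. Let
$\pi:Q\to M$ be its sphere bundle of admissible complex structures, and put
$E^J=\ker(J+{\rm i})\subseteq E^{\C}$ for $J\in Q$. The fibres of $\pi$ carry the
complex structure for which $J\mapsto E^J$ is holomorphic.

An \emph{almost co-CR quaternionic structure} is such a bundle together with a
surjective morphism $\rho:E\to TM$ satisfying $\ker\rho\cap J(\ker\rho)=0$ for all
$J\in Q$. Given a compatible connection $\nabla$ on $E$, let
$\Cal\subseteq T^{\C}Q$ be the sum, at each $J$, of $(\ker\dif\pi)^{0,1}$ and the
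horizontal lift of $\rho(E^J)$. The triple $(E,\rho,\nabla)$ is a
\emph{co-CR quaternionic structure} if the sections of $\Cal$ are closed under the
bracket. A complex manifold $Y$ is its \emph{twistor space} if there is a surjective
submersion $\varphi:Q\to Y$, injective on each fibre of $\pi$, with
$\Cal\cap\overline{\Cal}=(\ker\dif\varphi)^{\C}$ and $\dif\varphi(\Cal)=T^{0,1}Y$.
The images of the fibres of $\pi$ are the \emph{twistor lines}.

We shall use the standard tensor product model of a quaternionic bundle
(see \cite{Sal}). Let $S=\C\cup\{\infty\}$, with coordinate $\lambda$ and antipodal
map $\sigma(\lambda)=-1/\overline{\lambda}$. Let $H$ be the space of polynomials
$a+b\lambda$, and put
\[
j(a+b\lambda)=\overline{b}-\overline{a}\lambda\,,\qquad
\ell_\mu=\C\,(\lambda-\mu)\quad(\mu\in\C)\,,\qquad \ell_\infty=\C\,.
\]
Then $j^2=-1$ and $j\ell_\mu=\ell_{\sigma\mu}$. The complex linear endomorphisms of
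$H$ commuting with $j$ form the algebra $\Hq$. The map $\mu\mapsto\ell_\mu$
identifies $S$ with the projectivisation of $H$. Hence it identifies
$\mathfrak{sl}(H)$ with the space $\g$ of holomorphic vector fields on $S$, and
$\su={\rm Im}\,\Hq$ with the $\sigma$-invariant ones.

Let $W$ be a complex vector bundle over $M$ with an antilinear endomorphism, also
denoted $j$, of square $-1$. The fixed set $E$ of the conjugation $j\otimes j$ of
$W\otimes H$ is a quaternionic vector bundle, with $\Hq$ acting on the second
factor. Its sphere bundle is $Q=M\times S$, where $\mu\in S$ corresponds to the
complex structure $J_\mu$ with $E^{J_\mu}=W\otimes\ell_\mu$.

An $\su$-valued one-form $A$ on $M$ gives a compatible connection on $E$: take the
tensor product of any connection on $W$ commuting with $j$ and the connection
$\dif-A$ on $M\times H$. Parallel transport in the direction $X$ moves $\ell_\mu$,
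and hence $J_\mu$, along the vector field $A(X)$. So, extending $A$ complex
linearly, the horizontal lift of $X\in T_x^{\C}M$ at $(x,\mu)$ is
\begin{equation}\label{e:lift}
X+A(X)(\mu)\quad\text{modulo }T^{0,1}S\,.
\end{equation}

\section{On the geometry of a family of Riemann spheres}\label{sec:main}

For a complex manifold $Z$, we write $TZ$ for the holomorphic tangent bundle,
identified as usual with both $T^{1,0}Z$ and the real tangent bundle.

Recall Kodaira's theorem \cite{Kod}. Let $t$ be a compact complex submanifold of a
complex manifold, whose normal bundle satisfies $H^1(t,Nt)=0$. Then $t$ belongs to
a complex analytic family $\{t_x\}_{x\in K}$ of distinct compact submanifolds,
parametrised by a complex manifold $K$, such that:
\begin{itemize}
\item the characteristic maps $T_xK\to H^0(t_x,Nt_x)$, which send a direction to
the corresponding normal variation, are bijective;
\item every complex analytic family through $t$ is induced from it, near $t$, by a
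holomorphic map into $K$.
\end{itemize}
A complex analytic family is \emph{locally complete} if it contains all the small
deformations of its members. Near a member $t$ with $H^1(t,Nt)=0$, it therefore has
the same members as Kodaira's family.

Our other tool is a form of the constant rank theorem.

\begin{lem}\label{lem:linear}
Let $L_i:F\to F_i$ be morphisms of smooth complex vector bundles over $M$, and let
$b_i$ be a smooth section of $F_i$, where $i$ runs through an arbitrary set. Suppose
that the affine spaces
\[
\Sigma_x=\{v\in F_x\mid L_iv=b_i(x)\text{ for all }i\}\qquad(x\in M)
\]
are nonempty and all have the same dimension $d$. Then they form a smooth affine
subbundle of $F$. In particular, the system has a smooth solution near each point.
\end{lem}

\begin{proof}
Fix $x_0\in M$ and use frames of the $F_i$ near $x_0$ to write the system as scalar
equations. Choose $\rank F-d$ of them whose linear parts are independent at $x_0$.
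These remain independent near $x_0$, so they define there a smooth affine subbundle
of rank $d$. Its fibre at $x$ contains $\Sigma_x$ and has the same dimension, so it
is $\Sigma_x$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.1]{Pan}}]\label{thm:main}
Let $\tau$ be an antiholomorphic involution, without fixed points, of a complex
manifold $Z$, and let $\Fa$ be a locally complete family of Riemann spheres embedded
in $Z$. Assume that:
\begin{enumerate}
\item[(i)] for each $t\in\Fa$, the bundle $Nt$ is a direct sum of line bundles of
degree at least~$1$;
\item[(ii)] for each $t\in\Fa$, the sequence $0\to Tt\to TZ|_t\to Nt\to0$ splits,
and $\dim H^1(t,Tt\otimes N^*t)$ is the same for all $t\in\Fa$;
\item[(iii)] $\tau(\Fa)=\Fa$, and some member of $\Fa$ is $\tau$-invariant.
\end{enumerate}
Then every $\tau$-invariant $t_0\in\Fa$ has an open neighbourhood in $Z$ which is
the twistor space of a co-CR quaternionic manifold $M$. The members of $\Fa$ near
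$t_0$ are parametrised by a complexification of $M$, and the $\tau$-invariant ones
are the twistor lines of the points of $M$.
\end{thm}

\begin{proof}
\emph{Step 1: the manifold.}
As $\tau$ has no fixed points on $t_0$, there is a biholomorphism $f_0:S\to t_0$
with $\tau\circ f_0=f_0\circ\sigma$. The graph of $f_0$ in $S\times Z$ has normal
bundle $f_0^*TZ$. This is an extension of $Nt_0$ by $TS=\ol(2)$, so its $H^1$
vanishes. Small deformations of the graph are graphs of embeddings. Thus Kodaira's
theorem gives a complex manifold $R$ of holomorphic embeddings $f:S\to Z$,
containing $f_0$, with holomorphic evaluation map $R\times S\to Z$ and with
$T_fR=H^0(S,f^*TZ)$. By its universal property, $c(f)=\tau\circ f\circ\sigma$ is an
antiholomorphic involution of a neighbourhood of $f_0$ in $R$, and it fixes $f_0$.

We may regard this neighbourhood as an open subset of $T_{f_0}R$ on which $c$ is
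antilinear. Indeed, if $z$ is a $T_{f_0}R$-valued chart centred at $f_0$, with
$\dif z_{f_0}$ the identity, then Bochner's averaged chart
$\frac12(z+\dif c_{f_0}\circ z\circ c)$ has this property. The subspace
$\g\subseteq H^0(S,f_0^*TZ)$ is $c$-invariant. Let $P$ be a small invariant
neighbourhood of the origin in an invariant complex complement of $\g$, and let $M$
be the fixed set of $c$ in $P$. So $P$ is a complexification of $M$. We shrink both
whenever necessary.

Since $H^0(S,f_0^*TZ)/\g=H^0(t_0,Nt_0)$, the family $\{f(S)\}_{f\in P}$ has
bijective characteristic map at $f_0$. By the inverse function theorem, it is
Kodaira's family of $t_0\subseteq Z$. Hence $P$ parametrises bijectively the members
of $\Fa$ near $t_0$, and $M$ parametrises the $\tau$-invariant ones.

Write $f_x$ for the embedding given by $x\in M$, and put
\[
\varphi:M\times S\to Z\,,\quad\varphi(x,\mu)=f_x(\mu)\,,\qquad N_x=f_x^*TZ/TS\,.
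\]
A vector $X\in T^{\C}_xM=T_xP$ is a holomorphic section of $f_x^*TZ$, whose value
$X(\mu)$ is the $(1,0)$-part of $\dif\varphi_{(x,\mu)}(X)$. Taking its class
$[X]$ modulo $TS$ gives the characteristic isomorphism
\begin{equation}\label{e:char}
T^{\C}_xM\longrightarrow H^0(S,N_x)\,,\qquad X\longmapsto[X]\,.
\end{equation}
The differential of $c$ acts on sections of $f_x^*TZ$ by
$\overline{v}(\mu)=\dif\tau\bigl(v(\sigma\mu)\bigr)$. This is the usual conjugation
on $T_x^{\C}M$, and on $\g$ its fixed set is $\su$. The same formula conjugates
meromorphic sections of $N_x$, and
$\overline{\lambda v}=-\lambda^{-1}\,\overline{v}$.

\smallskip
\emph{Step 2: the quaternionic bundle.}
For $\mu\in S$ let
\[
B_\mu=\{X\in T^{\C}M\mid[X](\mu)=0\}\,,\qquad\text{so that}\quad
\overline{B_\mu}=B_{\sigma\mu}\,.
\]
By (i), the values of a holomorphic section of $N_x$ at two distinct points can be
prescribed arbitrarily. Hence $B_\mu$ is a smooth subbundle, being the kernel of a
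surjective morphism, and $B_0+B_\infty=T^{\C}M$.

In this step we identify $X$ with $[X]$. Put $W=B_\infty$. Multiplication by a
nonzero $h\in\ell_\mu$ is an isomorphism from $W$ onto $B_\mu$, with inverse the
division by $h$. Multiplication by $\lambda$ is the only solution
$m\in\Hom(W,T^{\C}M)$ of the equations $[m(w)](\mu)=\mu\,[w](\mu)$, for $\mu\in\C$
and $w\in W$, so it is smooth by Lemma \ref{lem:linear} with $d=0$. We can thus
define smooth maps
\[
j:W\to W\,,\quad jw=\overline{\lambda w}\,,\qquad\qquad
\rho:W\otimes H\to T^{\C}M\,,\quad\rho(w\otimes h)=hw\,.
\]
Since $\lambda\,jw=-\overline{w}$, we have $j^2=-1$ and, for $h=a+b\lambda$,
\[
\rho(jw\otimes jh)=(\overline{b}-\overline{a}\lambda)\,jw
=\overline{b}\,\overline{\lambda w}+\overline{a}\,\overline{w}=\overline{hw}\,.
\]
So $W$ defines a quaternionic bundle $E$ as in Section \ref{sec:defs}, and $\rho$ is
the complexification of a morphism $E\to TM$. It maps $E^{J_\mu}=W\otimes\ell_\mu$
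isomorphically onto $B_\mu$, and it is surjective because $B_0+B_\infty=T^{\C}M$.
For admissible $J$, the complexification of $\ker\rho\cap J(\ker\rho)$ is
$J$-invariant and contains no eigenvector of $J$, so it is zero. Hence $(E,\rho)$
is an almost co-CR quaternionic structure.

\smallskip
\emph{Step 3: the connection.}
If $X\in B_\mu$ then $X(\mu)\in T_\mu S$. Consider the following linear system for
$A\in\Hom(T^{\C}M,\g)$:
\begin{equation}\label{e:system}
X(\mu)+A(X)(\mu)=0\qquad\text{for all }\mu\in S,\ X\in B_\mu\,.
\end{equation}
Its solutions at $x$ correspond, by an affine bijection, to the holomorphic
splittings $s:N_x\to f_x^*TZ$, through the formula $s\circ[X]=X+A(X)$. Indeed, given
$s$, the difference $s\circ[X]-X$ is a holomorphic section of $TS$, and this defines
a solution $A$. Given a solution $A$, the morphism
$(\mu,X)\mapsto X(\mu)+A(X)(\mu)$ vanishes on the kernel of the surjection
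$S\times T_x^{\C}M\to N_x$, so it descends to a splitting.

By (ii), the solutions at $x$ therefore form a nonempty affine space, of dimension
$\dim H^0(S,TS\otimes N_x^*)$. Write $N_x=\ol(a_1)\oplus\dots\oplus\ol(a_n)$, where
$n=\dim_{\C}Z-1$. By \eqref{e:char}, $\dim M=\sum(a_i+1)$, and so
\[
\dim H^0(S,TS\otimes N_x^*)-\dim H^1(S,TS\otimes N_x^*)
=\textstyle\sum(3-a_i)=4n-\dim M\,.
\]
By (ii) again, the dimension of the space of solutions does not depend on $x$. So
Lemma \ref{lem:linear} gives a smooth solution $A$, after shrinking $M$.

The map $X\mapsto\overline{A(\overline{X})}$ is also a solution: if $X\in B_\mu$,
then $\overline{X}+A(\overline{X})$ vanishes at $\sigma\mu$, so its conjugate
vanishes at $\mu$. Replacing $A$ by the mean of these two solutions, we may assume
that $A(TM)\subseteq\su$. Let $\nabla$ be a compatible connection on $E$ given by
$A$, as in Section \ref{sec:defs}.

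\smallskip
\emph{Step 4: the twistor space.}
Write a complex tangent vector to $M\times S$ at $(x,\mu)$ as $X+\xi+\eta$, with
$X\in T_x^{\C}M$, $\xi\in T^{1,0}_\mu S$ and $\eta\in T^{0,1}_\mu S$. The
$(1,0)$-part of its image under $\dif\varphi$ is $X(\mu)+\xi$. By \eqref{e:system},
this vanishes if and only if $X\in B_\mu$ and $\xi=A(X)(\mu)$. As
$B_\mu=\rho(E^{J_\mu})$, comparison with \eqref{e:lift} shows that
\[
\Cal=(\dif\varphi)^{-1}\bigl(T^{0,1}Z\bigr)\,.
\]
Thus $\Cal$ is locally the common kernel of the closed forms $\dif(u\circ\varphi)$,
with $u$ holomorphic on an open subset of $Z$, and its sections are closed under the
bracket. Also, $\Cal\cap\overline{\Cal}=(\ker\dif\varphi)^{\C}$.

Finally, $\varphi$ is a submersion. Given $\nu\in(N_x)_\mu$, choose $X$ with
$[X](\mu)=\nu$ and $[X](\sigma\mu)=0$. Then $\dif\varphi$ maps the real vector
$X+\overline{X}$ to $\nu$ modulo $T_\mu S$. It follows that
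$\dif\varphi(\Cal)=T^{0,1}Z$ and that $\varphi(M\times S)$ is open. This open set is
the twistor space of $(M,E,\rho,\nabla)$, and the twistor lines are the spheres
$f_x(S)$, $x\in M$.
\end{proof}

\begin{rem}
1) The degrees $a_i$ in Step 3 may vary with $x$. We only used that their sum and
$\dim H^1(S,TS\otimes N_x^*)$ are constant.

2) Lemma \ref{lem:linear} holds, with the same proof, for real analytic data. So
$E$, $\rho$ and $\nabla$ can be taken real analytic.
\end{rem}

\section{On the CR quaternionic case}

A \emph{CR quaternionic structure} \cite{MOP} is defined as in
Section \ref{sec:defs}, with two changes. The morphism $\rho$ is replaced by an
injective morphism $\iota:TM\to E$ with $\im\iota+J(\im\iota)=E$ for all $J\in Q$,
and $\rho(E^J)$ is replaced by $\iota^{-1}(E^J)$. Its \emph{twistor space} is the CR
manifold $(Q,\Cal)$. Here the family of spheres is only smooth, and in place of
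Kodaira's theorem we use that any smooth family of Riemann spheres is locally
isomorphic to a product $M\times S$ \cite[Theorem 6.3]{KS}.

\begin{thm}[{\cite[Theorem 2.1]{Pan}}]
Let $\pi:Q\to M$ be a smooth family of Riemann spheres. Let $\Cal$ be a CR structure
on $Q$ inducing the complex structures of the fibres, and let $\tau$ be an anti-CR
involution, without fixed points, which preserves each fibre. Assume that, along each
fibre $t$, the bundle $\Cal/T^{0,1}t$ is a holomorphic subbundle of
$T^{\C}Q/T^{0,1}t$, and that $T^{\C}Q/(\Cal+T^{1,0}t)\cong k\ol(1)$, with $k\geq1$.

Then $(Q,\Cal)$ is the twistor space of a CR quaternionic structure
$(E,\iota,\nabla)$ on $M$, with $\tau$ as antipodal map, and this determines
$(E,\iota)$ up to isomorphism.
\end{thm}

\begin{proof}
Locally, $Q=M\times S$. After moving $\tau(x,0)$ to $\infty$, with $0$ kept fixed,
$\tau$ acts as $\lambda\mapsto-r(x)/\overline{\lambda}$ with $r>0$. Rescaling
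$\lambda$, we may assume $\tau={\rm id}\times\sigma$. Then $\Cal/T^{0,1}S$ is the
graph of a morphism $\gamma:B\to TS$, where $B\subseteq S\times T^{\C}M$ is a
subbundle with $\overline{B_\mu}=B_{\sigma\mu}$. For each $x$, both $B$ and $\gamma$
are holomorphic on $S$, and $N_x=(S\times T_x^{\C}M)/B\cong k\ol(1)$.

Let $F_x$ be the space of linear maps $u:T_x^{\C}M\to H$ with
$u(B_\mu)\subseteq\ell_\mu$ for all $\mu$. The quotients $H/\ell_\mu$ form the bundle
$\ol(1)$, whose space of sections is $H$. Hence $F_x=\Hom(N_x,\ol(1))$ has dimension
$k$, and $F$ is a smooth bundle by Lemma \ref{lem:linear}. The formula
$(ju)(X)=j\bigl(u(\overline{X})\bigr)$ gives an antilinear map of square $-1$ on $F$,
and so on $W=F^*$. Let $E$ be the associated quaternionic bundle. The evaluation map
$\iota:T^{\C}M\to W\otimes H=E^{\C}$ is real, and induces isomorphisms
$T^{\C}M/B_\mu\to E^{\C}/E^{J_\mu}$. Therefore $\iota^{-1}(E^{J_\mu})=B_\mu$ and
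$\im\iota+J_\mu(\im\iota)=E$. Also, $\iota$ is injective: a real vector in $B_\mu$
lifts to a real vector in $\Cal$, and $\Cal\cap\overline{\Cal}=0$.

Let $(E',\iota')$ be another pair with these properties and with the same sphere
bundle, and write $E'^{\,\C}=W'\otimes H$. Then $\iota'$ induces
$N_x\cong W'_x\otimes\ol(1)$, so $\alpha\mapsto(\alpha\otimes1)\circ\iota'$ is an
isomorphism $W'^*\to F$. It gives an isomorphism $E\to E'$ which commutes with each
$J\in Q$ and carries $\iota$ to $\iota'$. There is only one such, as
$\im\iota+J(\im\iota)=E$. Thus the local pairs glue, and $(E,\iota)$ is unique.

By \eqref{e:lift}, an $\su$-valued form $A$ yields $\Cal$ if and only if
$A(X)(\mu)=\gamma(\mu,X)$ for all $\mu\in S$ and $X\in B_\mu$. The solutions of this
system in $\Hom(T_x^{\C}M,\g)$ are the holomorphic extensions of $\gamma$ to
$S\times T_x^{\C}M$. Since $TS\otimes N_x^*\cong k\ol(1)$ has $H^1=0$, they form a
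nonempty affine space of dimension $2k$. Lemma \ref{lem:linear} and averaging, as in
Step 3 above, give suitable connections locally. The condition on $\nabla$ is
affine, so a partition of unity gives a global one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} R.~Bielawski, C.~Peternell, Differential geometry of Hilbert schemes of
curves in a projective space, arXiv:1903.01837.

\bibitem{CS} Q.-S.~Chi, L.~J.~Schwachh\"ofer, Exotic holonomy on moduli spaces of
rational curves, arXiv:dg-ga/9501001.

\bibitem{Hit} N.~J.~Hitchin, Complex manifolds and Einstein's equations, in
\emph{Twistor geometry and nonlinear systems}, Lecture Notes in Math. 970, Springer,
1982, 73--99.

\bibitem{HKLR} N.~J.~Hitchin, A.~Karlhede, U.~Lindstr\"om, M.~Ro\v cek,
Hyperk\"ahler metrics and supersymmetry, \emph{Comm. Math. Phys.} \textbf{108}
(1987), 535--589.

\bibitem{Kod} K.~Kodaira, A theorem of completeness of characteristic systems for
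analytic families of compact submanifolds of complex manifolds, \emph{Ann. of Math.}
\textbf{75} (1962), 146--162.

\bibitem{KS} K.~Kodaira, D.~C.~Spencer, On deformations of complex analytic
structures, I, II, \emph{Ann. of Math.} \textbf{67} (1958), 328--466.

\bibitem{KS3} K.~Kodaira, D.~C.~Spencer, On deformations of complex analytic
structures, III, \emph{Ann. of Math.} \textbf{71} (1960), 43--76.

\bibitem{MOP} S.~Marchiafava, L.~Ornea, R.~Pantilie, Twistor Theory for CR
quaternionic manifolds and related structures, arXiv:0905.1455.

\bibitem{MP} S.~Marchiafava, R.~Pantilie, Twistor Theory for co-CR quaternionic
manifolds and related structures, arXiv:1106.5431.

\bibitem{Pan} R.~Pantilie, On the twistor space of a (co-)CR quaternionic manifold,
\emph{New York J. Math.} \textbf{20} (2014), 959--971. Statements are cited as in the
preprint, arXiv:1201.3870.

\bibitem{Pan2} R.~Pantilie, On the embeddings of the Riemann sphere with nonnegative
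normal bundles, arXiv:1307.1993.

\bibitem{Pan3} R.~Pantilie, Quaternionic-like manifolds and homogeneous twistor
spaces, arXiv:1411.4471.

\bibitem{Qui} D.~Quillen, Quaternionic algebra and sheaves on the Riemann sphere,
\emph{Quart. J. Math. Oxford} \textbf{49} (1998), 163--198.

\bibitem{Sal} S.~Salamon, Differential geometry of quaternionic manifolds,
\emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{19} (1986), 31--55.

\end{thebibliography}

\end{document}
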